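\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fd}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Witt and cohomological invariants of\\ symplectic and unitary involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $G$ be an algebraic group over a field $k$ of characteristic not $2$. Following Serre \cite{GMS}, a Witt invariant of $G$ attaches to each $G$-torsor over an extension $K/k$ an element of the Witt ring $W(K)$, compatibly with scalar extension. Cohomological invariants are defined in the same way, with $H(K)=H^*(K,\Z/2\Z)$ in place of $W(K)$. Serre found all the invariants of quadratic forms, and of hermitian forms over a quadratic extension. Much less is known for the classical groups attached to a central simple algebra with involution, especially when the index is large.

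In \cite{Ga25}, Garrel determines the Witt invariants of $O(A,\sigma)$ when $\sigma$ is orthogonal and $A$ has index at most $2$, and in \cite{Ga23} he constructs cohomological invariants in the same situation. His tools are generic splitting and the $\lambda$-operations on hermitian forms. The present article treats the two other types of involutions, with no restriction on the index. Neither tool suffices here. A symplectic group has no nontrivial torsor once $A$ is split, and the $\lambda$-operations of \cite{Ga25} already miss most of its invariants in index $2$ (Remark \ref{rem_lambda}).

For these two types, the known cohomological invariants in arbitrary index mostly have degree at most $3$. They include the Rost invariant \cite{GMS}, the discriminant algebra \cite{KMRT}, and the discriminant of symplectic involutions. The last one was defined for pairs of involutions by Berhuy, Monsurr\`o and Tignol \cite{BMT}, and for a single involution in degree divisible by $8$ by Garibaldi, Parimala and Tignol \cite{GPT}. MacDonald \cite{Mac} determined the cohomological invariants of $PGSp_{2n}$ for odd $n$, where the index is at most $2$. Recently Hu and Lourdeaux \cite{HL} obtained invariants of all degrees in any index, with values in the unramified cohomology of a function field rather than in $H(K)$. Their introduction lists the few other known cases.

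We start from an extension principle (Theorem \ref{thm_ext}). An invariant of hermitian forms which is only defined over the fields where $A$ has index at most $2$ (or is split, in the unitary case) extends uniquely to all fields. This describes all Witt invariants of $Sp(A,\tau)$ and $U(A,\tau)$ (Theorem \ref{thm_witt}), and all their cohomological invariants in even degree (Theorem \ref{thm_coh}). The generators are new operations, and the coefficients are unramified classes on a cone over a generalized Severi--Brauer variety. In particular, the discriminant of \cite{BMT} is the first of a sequence of \emph{higher discriminants} (Theorem \ref{thm_disc}). For a pair of symplectic involutions on an algebra of degree $2n$ with $n$ even, they lie in $H^3(K),H^5(K),\dots,H^{n+1}(K)$.

We then ask which higher discriminants can be attached to a single involution. The answer gives our final result, Theorem \ref{thm_main}: if $-1$ is a square in $k$, the cohomological invariants of $PGSp_{2n}$ form a free $H(k)$-module with basis
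\[
\begin{array}{ll}
1,\ \gamma_1,\ \gamma_2,\ \Delta_5,\ \Delta_7,\ \dots,\ \Delta_{n+1} & \text{if } n\equiv 2 \pmod 4,\\[2pt]
1,\ \gamma_1,\ \gamma_2,\ \gamma_3,\ \Delta_3,\ \Delta_7,\ \Delta_9,\ \dots,\ \Delta_{n+1} & \text{if } n\equiv 4 \pmod 8.
\end{array}
\]
Here $\gamma_j$, of degree $2j$, is the $j$th divided power of the Brauer class, and $\Delta_d$ has degree $d$. Note that $\Delta_5$ is absent from the second list. Together with \cite{Mac}, this settles the split adjoint groups of type $C_n$ for every $n$ not divisible by $8$. When $8$ divides $n$, we only reduce the problem to the case where $n$ is a power of $2$. We also do not compute the coefficient groups of Theorems \ref{thm_witt} and \ref{thm_coh} in general.

The idea of controlling an invariant by its residue along the discriminant hypersurface comes from \cite[Prop.~3.2]{Ga25}, and more generally from the stratification method of Guillot \cite{Gui}. The similarity invariants of \S\ref{sec_even} are those of \cite{Ga20,Ga23}, in a different basis. The invariants of the underlying algebra in Theorem \ref{thm_main} are supplied by a theorem of Baek and Merkurjev \cite{BM}.

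\section*{Notations and conventions}

All fields are extensions of $k$, and $M$ stands for either of the functors $W$ and $H$. We write $(a)\in H^1(K)$ for the class of $a\in K^\times$. We write $e_d:I^d(K)\to H^d(K)$ for the usual map, whose kernel is $I^{d+1}(K)$ by \cite{OVV}. An invariant of a pointed functor is \emph{normalized} if it vanishes at the base point.

We use freely the following theorem of Serre \cite[Thms.~17.3 and 27.16]{GMS}. Over any base field $K$, the Witt (resp.\ cohomological) invariants of $m$-dimensional quadratic forms are a free module over $W(K)$ (resp.\ $H(K)$), with basis $\lambda^0,\dots,\lambda^m$ (resp.\ the Stiefel--Whitney classes $w_0,\dots,w_m$).

\section{Hermitian forms}

\subsection{The two cases}

We fix $n\geqslant 1$ and an algebra with involution $(A,\tau)$ of one of the following kinds.
\begin{itemize}
\item[(S)] $A$ is central simple of degree $2n$ over $k$ and $\tau$ is symplectic. We put $\nu=2$.
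\item[(U)] $A$ is Azumaya of degree $n$ over a quadratic \'etale $k$-algebra $Z$, and $\tau$ is unitary with $Z^\tau=k$. We put $\nu=1$.
\end{itemize}
The \emph{size} of an $A$-module, or of a hermitian form, is its reduced dimension divided by $\nu$. Thus $A$ has size $n$. Let $\Herm_m(K)$ be the set of isometry classes of nondegenerate hermitian forms of size $m$ over $(A_K,\tau_K)$.

Let $J$ be the affine space of $\tau$-symmetric elements of $A$. Let $N$ be the Pfaffian norm on $J$ in case (S), and the reduced norm in case (U). It is a form of degree $n$, and we put $D=\{N=0\}$ and $J^\times=J\setminus D$. An element $u\in J$ defines the hermitian form $\fd{u}:(x,y)\mapsto\tau(x)uy$ on $A$. This identifies $\Herm_n(K)$ with the quotient of $J^\times(K)$ by the transformations $u\mapsto\tau(g)ug$, for $g\in A_K^\times$. If $G$ is $Sp(A,\tau)$ or $U(A,\tau)$, then $\Herm_n(K)=H^1(K,G)$, with base point $\fd 1$ (see \cite[\S29]{KMRT}).

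Over an algebraic closure, $N$ is the Pfaffian of alternating $2n\times 2n$ matrices, or the determinant of $n\times n$ matrices. Hence $N$ is absolutely irreducible. The elements of $D$ whose kernel has size $1$ form a smooth open subset $D^\circ$, which contains all points of codimension at most $1$ of $D$.

\subsection{Reducing fields}

Let $Y$ be the variety of right ideals of size $1$ in $A$. It is $SB_2(A)$ in case (S) and $R_{Z/k}SB(A)$ in case (U), so it is smooth and geometrically integral. We say that $K$ is \emph{reducing} if $Y(K)\neq\emptyset$. This means that $A_K$ has index at most $2$ in case (S), and that $A_K$ is split in case (U). Equivalently, $\Herm_1(K)\neq\emptyset$. The field $F=k(Y)$ is reducing, and so are all the residue fields of $D^\circ$.

If $K$ is reducing, then $K(Y)/K$ is purely transcendental (see \cite{Bla} and \cite[2.12, 2.13]{HL}). In particular,
\begin{equation}\label{eq_inj}
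M(K)\to M(K(Y))\ \text{ is injective for every reducing field } K.
\end{equation}

Let $K$ be reducing and let $P\in\Herm_1(K)$. The algebra $C=\End_{A_K}(P)$ is the quaternion algebra Brauer-equivalent to $A_K$ in case (S), and it is $Z_K$ in case (U). Its norm form $n_C$ is a $\nu$-fold Pfister form, and we put $[C]=e_\nu(n_C)$. By Morita equivalence, every element of $\Herm_m(K)$ can be written $\phi\otimes P$, with $\phi$ a quadratic form of dimension $m$. By Jacobson's theorem, $\phi\otimes P\simeq\phi'\otimes P$ if and only if $\phi\otimes n_C\simeq\phi'\otimes n_C$. In particular, the elements of $\Herm_1(K)$ are the $\fd tP$ with $t\in K^\times$.

If $\fd 1=\phi_0\otimes P$ and $\fd u=\phi\otimes P$, then $N(u)$ is a quotient of determinants of hermitian matrices over $C$, so that
\begin{equation}\label{eq_det}
N(u)\equiv\det(\phi)\det(\phi_0)\quad\text{modulo norms from } C^\times .
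\end{equation}

Let $X$ be the Severi--Brauer variety of $A$, viewed as a smooth $k$-scheme. We say that $K$ is \emph{neutral} if $X(K)\neq\emptyset$, that is, if $K$ is reducing and $C$ is split. In that case $\Herm_m(K)$ has a single element for each $m$.

If $K$ is reducing but not neutral, the function field of the quadric $n_C=0$ is neutral. The kernel of the restriction to this field is $n_CW(K)$ for $M=W$, and $[C]H(K)$ for $M=H$ (see \cite{EKM} and \cite[Thm.~2.1]{OVV}).

\begin{lem}\label{lem_welldef}
Let $K$ be reducing and $P\in\Herm_1(K)$. The elements $n_C\lambda^i(\phi)\in W(K)$ and $[C]w_i(\phi)\in H(K)$ only depend on the isometry class of $\phi\otimes P$.
\end{lem}

\begin{proof}
We may assume that $n_C$ is anisotropic. Its annihilator in $W(K)$ is then generated by the forms $\fd{1,-x}$, with $x$ a nonzero value of $n_C$ \cite[\S6]{EKM}. So if $\phi\otimes P\simeq\phi'\otimes P$, there are such values $x_j$, and elements $y_j\in K^\times$, with
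\[
\phi\perp\fd{x_1y_1,\dots,x_ly_l}\simeq\phi'\perp\fd{y_1,\dots,y_l}.
\]
Apply the multiplicative operation $\sum_i\lambda^is^i$. The power series $1+\fd{x_jy_j}s$ and $1+\fd{y_j}s$ are invertible, and they are congruent modulo the annihilator of $n_C$. Hence $\lambda^i(\phi)$ and $\lambda^i(\phi')$ are congruent modulo this annihilator. The same argument applies to $\sum_i w_is^i$, because $(x_j)[C]=0$.
\end{proof}

\subsection{Similarity invariants of quadratic forms}\label{sec_even}

Assume that $n$ is even. For $1\leqslant e\leqslant n/2$ and $\phi$ of dimension $n$, put
\begin{equation}\label{eq_E}
E_e(\phi)=\sum_{i=0}^e\binom{n-2i}{2e-2i}\lambda^{2i}(\phi).
\end{equation}

\begin{lem}\label{lem_uv}
We have $E_e(\phi)\in I^{2e-1}(K)$. The invariants $v_{2e-1}=e_{2e-1}\circ E_e$ and $u_{2e}:\phi\mapsto w_{2e}(\fd{-1}\phi)$ satisfy
\[
v_{2e-1}(\fd t\phi)=v_{2e-1}(\phi),\qquad u_{2e}(\fd t\phi)=u_{2e}(\phi)+(t)\,v_{2e-1}(\phi).
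\]
The family $1,v_1,u_2,\dots,v_{n-1},u_n$ is obtained from $w_0,\dots,w_n$ by a unipotent triangular change of basis. If $-1$ is a square, the two families are equal.
\end{lem}

\begin{proof}
Write $\phi=\fd{a_1,\dots,a_n}$. For each subset $S\subset\{1,\dots,n\}$ with $2e$ elements, choose $s_0\in S$ and consider the $(2e-1)$-fold Pfister form
\[
\pi_S=\prod_{s\in S\setminus\{s_0\}}\fd{1,a_{s_0}a_s}=\sum_{T\subset S,\ |T|\text{ even}}\Big\langle\prod_{s\in T}a_s\Big\rangle .
\]
Then $E_e(\phi)=\sum_S\pi_S$. Moreover $\prod_{s\in S}\fd{1,a_s}=\fd{1,a_{s_0}}\pi_S$, so that $u_{2e}(\phi)=\sum_S(-a_{s_0})\,e_{2e-1}(\pi_S)$. The forms $\pi_S$ do not change when $\phi$ is scaled, which gives both formulas.

For any $\psi$ of dimension $n$ we have $w_i(\fd t\psi)=\sum_j\binom{n-j}{i-j}(t)^{i-j}w_j(\psi)$, and $(t)^2=(-1)(t)$. This shows that $u_{2e}$ is the sum of $w_{2e}$ and of lower $w_j$ multiplied by positive powers of $(-1)$. Taking the coefficient of $(t)$ in $u_{2e}(\fd t\phi)$ gives the same statement for $v_{2e-1}$ and $w_{2e-1}$, since $n-2e+1$ is odd.
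\end{proof}

\section{Index reduction and residues}

\subsection{Unramified classes}

For a smooth variety $V$ over a field, let $M_\nr(V)$ be the group of elements of $M(k(V))$ whose residue (second residue if $M=W$) vanishes at every point of codimension $1$. We need three standard facts.
\begin{itemize}
\item[(a)] The group $M_\nr(V)$ is the group of global sections of the Zariski sheaf attached to $M$, by \cite{BO} for $H$ and \cite{OP} for $W$. So an element $\xi\in M_\nr(V)$ can be pulled back along morphisms of smooth varieties, and it has a value $\xi(x)\in M(K)$ at each $x\in V(K)$.
\item[(b)] Let $\alpha$ be an invariant of an algebraic group, and let $T$ be a torsor over $V$. The value of $\alpha$ on the generic fibre of $T$ lies in $M_\nr(V)$, and its value at $x$ is $\alpha(T_x)$. This follows from \cite[Thms.~11.7 and 27.11]{GMS}, applied to a chain of discrete valuations specializing to $x$.
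\item[(c)] The Gersten complex of an affine space $V$ over $k$ has cohomology $M(k)$ in degree $0$, and is exact in positive degrees, by \cite[Prop.~8.6]{Ros} for $H$ and \cite[Ch.~11]{Fas} for $W$. Thus $M_\nr(V)=M(k)$. Moreover, since $D$ is regular in codimension $1$, an element $\rho\in M(k(D))$ is the residue of an element of $M_\nr(J^\times)$ if and only if $\rho$ has no residue at the points of codimension $1$ of $D$.
\end{itemize}
Residues along $D$ are always computed with the uniformizer $N$.

\begin{lem}\label{lem_constant}
Let $B$ be a smooth $k$-scheme and let $V'$ be a hypersurface in an affine space $V$. Assume that $B$ has a point over the function field of each component of $V'$. If $\xi\in M_\nr(V\setminus V')$ vanishes at every point with values in a field $K$ such that $B(K)\neq\emptyset$, then $\xi\in M(k)$.
\end{lem}

\begin{proof}
Let $L$ be the completion of $k(V)$ along a component of $V'$. By Hensel's lemma $B(L)\neq\emptyset$, so $\xi_L=0$. Hence $\xi$ has no residue along $V'$, and we conclude by (c).
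\end{proof}

The lemma applies to $D\subset J$ with $B=Y$. It also applies to the complement of $GL_1(A)$ in the affine space $A$, with $B=X$ or $B=Y$. Indeed, at a generic point of that complement the tautological element has a kernel of reduced dimension $1$ (on one of the two factors, in case (U)), so the residue field is neutral.

\subsection{Extension of invariants}

A \emph{partial invariant} is a natural transformation $\Herm_n\to M$ which is only defined on the category of reducing fields.

\begin{thm}\label{thm_ext}
Every normalized partial invariant extends uniquely to a normalized invariant of $G$. If $M=H$, the extension preserves the degree.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Let $\alpha$ be an invariant of $G$ which vanishes over reducing fields. By (b), the map $u\mapsto\alpha(\fd u)$ is given by an element of $M_\nr(J^\times)$. This element is constant by Lemma \ref{lem_constant}. So $\alpha$ is constant, and it is zero if it is normalized.

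\emph{The residue.} Let $\beta$ be a normalized partial invariant, homogeneous if $M=H$, and let $\eta$ be the generic point of $J$. The completion $L$ of $k(J)$ along $D$ is reducing, by Hensel's lemma. So $\beta(\fd\eta_L)$ is defined, and we let $\rho\in M(k(D))$ be its residue.

If $K$ is reducing, $\beta$ restricts to an invariant of $G_K$. By (b) it defines an element $\beta_K\in M_\nr(J_K^\times)$. The completion of $K(J)$ along $D_K$ is an extension of $L$, and $N$ is a uniformizer in both fields. By naturality of $\beta$, the residue of $\beta_K$ along $D_K$ is therefore the image $\rho_K$ of $\rho$.

Take $K=F$. By (c), $\rho_F$ has no residue at the points of codimension $1$ of $D_F$. Let $z$ be a point of codimension $1$ of $D$. It lies in $D^\circ$, so $k(z)$ is reducing. The generic point of $\overline{\{z\}}_F$ has ramification index $1$ over $z$, and its residue field is $k(z)(Y)$. By (\ref{eq_inj}), $\rho$ has no residue at $z$. Using (c) again, we find $\xi\in M_\nr(J^\times)$ with residue $\rho$. After subtracting a constant we may assume that $\xi(1)=0$.

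\emph{Comparison with $\beta$.} If $K$ is reducing, then $\xi_K-\beta_K$ has no residue on $J_K$, and it vanishes at $1$. So it is zero, and $\xi(u)=\beta(\fd u)$ for all $u\in J^\times(K)$.

\emph{Invariance.} Let $K$ be arbitrary and let $g\in A_K^\times$. The map $u\mapsto\xi(\tau(g)ug)-\xi(u)$ is given by an element of $M_\nr(J_K^\times)$, which vanishes over reducing fields by the previous step. By Lemma \ref{lem_constant} it is constant, so it is equal to its value $\xi(\tau(g)g)$ at $u=1$. In turn, $g\mapsto\xi(\tau(g)g)$ is given by an element of $M_\nr(GL_1(A))$ which vanishes over reducing fields. By the same lemma it is constant, equal to $\xi(1)=0$.

Thus $\xi(u)$ only depends on the isometry class of $\fd u$, and $\fd u\mapsto\xi(u)$ is the required invariant.
\end{proof}

\begin{coro}\label{cor_filt}
If a normalized Witt invariant of $G$ takes values in $I^d$ over reducing fields, then it takes values in $I^d$ over all fields.
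\end{coro}

\begin{proof}
Suppose that the invariant $\alpha$ takes values in $I^j$ for some $j<d$. Then $e_j\circ\alpha$ is normalized and vanishes over reducing fields, so it is zero. Hence $\alpha$ takes values in $I^{j+1}$, and we conclude by induction.
\end{proof}

\section{Modules of invariants}

\subsection{The coefficients}

Let $R(M)$ be the group of invariants $c\in\Inv(\Herm_1,M)$ which vanish over neutral fields. It only depends on the Morita class of $(A,\tau)$. By the description of kernels recalled above, $c(P)$ lies in $n_CW(K)$ or in $[C]H(K)$ for every $P\in\Herm_1(K)$.

This group has a geometric description. Let $\widetilde Y\subset J$ be the variety of elements $u$ such that $uA$ has size $1$. The map $u\mapsto uA$ makes it a $\mathbb G_m$-torsor over $Y$.

\begin{prop}\label{prop_R}
There is a canonical isomorphism
\[
R(M)\simeq\Ker\big(M_\nr(\widetilde Y)\to M_\nr(\widetilde Y\times X)\big).
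\]
\end{prop}

\begin{proof}
The right-hand side consists of the classes which vanish at every point with values in a neutral field. For $u\in\widetilde Y(K)$, let $P_u$ be the quotient of $\fd u$ by its radical. Then $u\mapsto P_u$ identifies $\Herm_1(K)$ with the quotient of $\widetilde Y(K)$ by $A_K^\times$.

Let $c\in R(M)$, and let $\xi$ be the value of $c(P_u)$ at the generic point of $\widetilde Y$. Over $F$, the functor $\Herm_1$ classifies the torsors under the isometry group of a form of size $1$. By (b), $\xi_F$ is unramified, and its value at $u$ is $c(P_u)$. All the residue fields of $\widetilde Y$ are reducing, so (\ref{eq_inj}) shows that the same statements hold for $\xi$. Thus $c\mapsto\xi$ is injective, with values in the kernel.

Conversely, let $\xi$ be in the kernel and let $u\in\widetilde Y(K)$. The map $g\mapsto\xi(\tau(g)ug)$ is given by an element of $M_\nr(GL_1(A_K))$ which vanishes over neutral fields. It is constant by Lemma \ref{lem_constant}. So $\xi(u)$ only depends on $P_u$, and $\xi$ comes from $R(M)$.
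\end{proof}

Let $c\in R(W)$. Serre's theorem in dimension $1$ gives a unique expansion $c(\fd tP)=c_0(P)+\fd tc_1(P)$. It follows that $R(W)=R_0\oplus R_1$, where for any integer $i$ we put
\[
R_i=\{c\in R(W)\ :\ c(\fd tP)=\fd t^i\,c(P)\ \text{ for all $t$ and $P$}\}.
\]
For instance, $P\mapsto n_C$ belongs to $R_0$. Any hermitian form $h$ over $(A,\tau)$ defines an element $P\mapsto n_C\psi$ of $R_1$, where $h_K=\psi\otimes P$. If $k$ itself is reducing, then $R_0$ and $R_1$ are both isomorphic to $n_CW(k)$.

Similarly, for $c\in R(H)$ there is a unique $\partial c\in R(H)$ such that
\[
c(\fd tP)=c(P)+(t)\,\partial c(P).
\]
Expanding $c(\fd{st}P)$ in two ways shows that $\partial c(\fd sP)=\partial c(P)$. We write $R^d(H)$ for the part of degree $d$ of $R(H)$.

\subsection{Witt invariants}

From now on, when $P\in\Herm_1(K)$ is given, $\phi_0$ denotes a quadratic form such that $\fd1=\phi_0\otimes P$.

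\begin{thm}\label{thm_witt}
Let $1\leqslant i\leqslant n$ and $c\in R_i$. There is a unique normalized Witt invariant $\mu^i_c$ of $G$ such that, over reducing fields,
\begin{equation}\label{eq_mu}
\mu_c^i(\phi\otimes P)=c(P)\big(\lambda^i(\phi)-\lambda^i(\phi_0)\big).
\end{equation}
Every Witt invariant of $G$ can be written uniquely as $x+\sum_{i=1}^n\mu^i_{c_i}$, with $x\in W(k)$ and $c_i\in R_i$. Thus
\[
\Inv(G,W)\simeq W(k)\oplus R_0^{\lfloor n/2\rfloor}\oplus R_1^{\lceil n/2\rceil}.
\]
\end{thm}

\begin{proof}
For fixed $P$, the right-hand side of (\ref{eq_mu}) only depends on $\phi\otimes P$, by Lemma \ref{lem_welldef}. Replacing $P$ by $\fd tP$ scales $\phi$ and $\phi_0$ by $t$. This multiplies both factors by $\fd t^i$, so the product does not change. Hence (\ref{eq_mu}) defines a normalized partial invariant, and Theorem \ref{thm_ext} provides $\mu^i_c$.

Now let $\alpha$ be a normalized invariant. For $P\in\Herm_1(K)$, the map $\phi\mapsto\alpha(\phi\otimes P)$ is an invariant of $n$-dimensional quadratic forms over $K$. So there are unique elements $c_i(P)\in W(K)$ such that
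\[
\alpha(\phi\otimes P)=\sum_{i=0}^nc_i(P)\lambda^i(\phi)
\]
over all extensions of $K$. By uniqueness, they are natural in $(K,P)$ and satisfy $c_i(\fd tP)=\fd t^ic_i(P)$. If $K$ is neutral, the left-hand side does not depend on $\phi$, so $c_i(P)=0$ for $i\geqslant1$. Thus $c_i\in R_i$ for $i\geqslant1$.

The normalized invariants $\alpha$ and $\sum_{i\geqslant1}\mu^i_{c_i}$ agree over reducing fields, so they are equal. The $c_i$ are unique because the $c_i(P)$ are.
\end{proof}

\begin{rem}\label{rem_lambda}
These operations are not combinations of the $\lambda$-operations of the mixed Witt ring used in \cite{Ga25}. Assume that $-1$ is a square. Let $Q$ be a quaternion division algebra, and let $P$ be the hermitian form $\fd1$ for its canonical involution. In the mixed Witt ring we have $\lambda^2(P)=1$, $P^2=\fd2n_Q$ and $n_QP=4P=0$, so $P^3=0$. For $h=\fd{a_1,\dots,a_n}\otimes P$ we have
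\[
\sum_d\lambda^d(h)s^d=\prod_j(1+\fd{a_j}Ps+s^2).
\]
So combinations of the $\lambda^d(h)$ only produce the $\mu^i_c$ with $i\leqslant2$.
\end{rem}

\subsection{Cohomological invariants}

\begin{thm}\label{thm_coh}
Assume that $n$ is even. Let $1\leqslant e\leqslant n/2$ and $c\in R(H)$, and put
\[
f(\phi,P)=c(P)\,v_{2e-1}(\phi)+\partial c(P)\,u_{2e}(\phi).
\]
There is a unique normalized cohomological invariant of $G$ whose value at $\phi\otimes P$, over reducing fields, is $f(\phi,P)-f(\phi_0,P)$. These invariants define an isomorphism
\[
\Inv^d(G,H)\simeq H^d(k)\oplus\bigoplus_{e=1}^{n/2}R^{d-2e+1}(H).
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem_welldef} and \ref{lem_uv}, $f(\phi,P)$ only depends on $P$ and $\phi\otimes P$, and $f(\fd t\phi,\fd tP)=f(\phi,P)$. So we get a normalized partial invariant, and Theorem \ref{thm_ext} applies.

Conversely, let $\alpha$ be a normalized invariant. As in the previous proof, there is a unique expansion
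\[
\alpha(\phi\otimes P)=c_0(P)+\sum_{e=1}^{n/2}\big(c_e(P)v_{2e-1}(\phi)+c'_e(P)u_{2e}(\phi)\big),
\]
and $c_e,c_e'\in R(H)$ for $e\geqslant1$. Since $\phi\otimes\fd tP=\fd t\phi\otimes P$, Lemma \ref{lem_uv} gives $c_e(\fd tP)=c_e(P)+(t)c'_e(P)$, that is, $c'_e=\partial c_e$. We conclude by the uniqueness in Theorem \ref{thm_ext}.
\end{proof}

\section{Invariants of involutions}

In this section $n$ is even.

\subsection{Higher discriminants}

We write $\mu^{2i}$ for the operation $\mu^{2i}_c$ attached to the element $c:P\mapsto n_C$ of $R_0$.

\begin{lem}\label{lem_scale}
For all $h\in\Herm_n(K)$ and $t\in K^\times$, we have $\mu^{2i}(\fd th)=\mu^{2i}(h)$.
\end{lem}

\begin{proof}
There is a unique expansion $\mu^{2i}(\fd th)=\alpha_0(h)+\fd t\alpha_1(h)$, valid for $t$ in any extension of $K$. By uniqueness, $\alpha_1$ is an invariant of $G$ and $\alpha_1(\fd sh)=\fd s\alpha_1(h)$. By (\ref{eq_mu}), $\alpha_1$ vanishes over reducing fields. So it is a constant $x\in W(k)$, as in the first step of the proof of Theorem \ref{thm_ext}. Then $x=\fd sx$ in $W(k(s))$, and taking the residue at $s=0$ gives $x=0$.
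\end{proof}

The involutions on $A_K$ of the same type as $\tau$ (with the same restriction to the centre) are the adjoint involutions of the forms $\fd u$. Their conjugacy classes correspond to the similarity classes of these forms. Over a reducing field, any such involution $\tau'$ can be written
\[
(A_K,\tau')\simeq(C,\bar{\ })\otimes\ad_{\phi'},
\]
where $\phi'$ is a quadratic form of dimension $n$.

\begin{thm}\label{thm_disc}
Let $1\leqslant e\leqslant n/2$. There is a unique invariant $\tau'\mapsto\delta_e(\tau',\tau)\in H^{2e-1+\nu}(K)$ of conjugacy classes of involutions, which vanishes at $\tau$ and is given over reducing fields by
\begin{equation}\label{eq_delta}
\delta_e(\tau',\tau)=[C]\cdot\big(v_{2e-1}(\phi')-v_{2e-1}(\phi_0)\big).
\end{equation}
It commutes with extension of the base field, and it satisfies
\[
\delta_e(\tau'',\tau)=\delta_e(\tau'',\tau')+\delta_e(\tau',\tau).
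\]
It is a nonzero invariant as soon as $A$ is not split in case (S), or $Z$ is a field in case (U).
\end{thm}

\begin{proof}
By Lemma \ref{lem_uv} and Corollary \ref{cor_filt}, the Witt invariant
\begin{equation}\label{eq_lift}
\sum_{i=1}^e\binom{n-2i}{2e-2i}\mu^{2i}
\end{equation}
takes values in $I^{2e-1+\nu}$. By Lemma \ref{lem_scale}, it only depends on the similarity class of the form. We define $\delta_e$ by composing it with $e_{2e-1+\nu}$.

Uniqueness follows from Theorem \ref{thm_ext}. Applied over an extension of $k$, it also gives the two compatibilities. Under the last hypothesis $[C]\neq0$ over $F$, because the kernel of $\mathrm{Br}(k)\to\mathrm{Br}(F)$ is generated by $2[A]=0$ in case (S) \cite{Bla}, and $k$ is algebraically closed in $F$ in case (U). Then $[C]v_{2e-1}$ is not constant over $F$, by Lemma \ref{lem_uv}.
\end{proof}

In case (S), if $\tau'$ is adjoint to $\fd u$, then
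\begin{equation}\label{eq_bmt}
\delta_1(\tau',\tau)=(N(u))\cup[A].
\end{equation}
Indeed, the right-hand side is the normalized invariant of \cite{BMT}, and the two sides agree over reducing fields by (\ref{eq_det}).

\subsection{A computation in degree $8$}

From now on we are in case (S), and \emph{we assume that $-1$ is a square in $k$}. In particular $2=0$ in $W(k)$, and $v_{2e-1}=w_{2e-1}$. We write $\gamma$ for the canonical involution of a quaternion algebra.

\begin{prop}\label{prop_deg8}
Let $(B,\theta)=(Q_1,\gamma)\otimes(Q_2,\sigma)$, where $Q_1$ and $Q_2$ are quaternion algebras and $\sigma$ is orthogonal. For any nonzero scalar $t$, we have on $M_2(B)$
\[
\delta_2\big(\theta\otimes\ad_{\fd{1,t}},\ \theta\otimes\ad_{\fd{1,1}}\big)=(t)\cdot[Q_1]\cdot[Q_2].
\]
\end{prop}

\begin{proof}
In this proof $J$ and $N$ refer to $(B,\theta)$. Thus $N$ is a $6$-dimensional quadratic form in $I^2$, with $e_2(N)=[B]$ \cite[\S16]{KMRT}. For $u\in J^\times(K)$, let $h_u=\fd{1,u}$. This is a form of size $4$, and we take $h_1$ as base point. By (\ref{eq_lift}), the class to be computed is $e_5(\alpha(t))$, where
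\[
\alpha(u)=\mu^2(h_u)+\mu^4(h_u).
\]
We regard $\alpha$ as a normalized invariant of $Sp(B,\theta)$, and we express it in terms of three other invariants.

The first is the trace form $T_u:x\mapsto\Trd_B(\theta(x)ux)$ on $B_K$. The second is $\fd{N(u)}N$. It only depends on the isometry class of $\fd u$, because the identity $N(\theta(g)xg)=\Nrd(g)N(x)$ shows that reduced norms are similarity factors of $N$.

For the third, consider $\fd{1,N(u)}\otimes N$. This $12$-dimensional form lies in $I^3$, and it is isotropic because $N$ represents $1$ and $N(u)$. By Pfister's theorem on forms of dimension at most $10$ in $I^3$, it is Witt-equivalent to a form similar to a $3$-fold Pfister form $\pi_u$. The latter is determined by $e_3(\pi_u)=(N(u))\cup[B]$, so it is an invariant of $\fd u$.

Let $K$ be reducing. Write $\fd1=\phi_0\otimes P$ and $\fd u=\phi\otimes P$, and let $d_0$ and $d$ be the determinants of the binary forms $\phi_0$ and $\phi$. Then $B_K=M_2(C)$, and $N$ is, up to the factor $d_0$, the determinant of hermitian $2\times2$ matrices over $C$. Together with (\ref{eq_det}), this gives in $W(K)$
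\[
N=\fd{d_0}n_C,\qquad\fd{N(u)}N=\fd dn_C,\qquad\pi_u=(1+\fd{dd_0})n_C .
\]
A computation with matrix units gives $T_u=\fd2\phi_0\phi\,n_C$. On the other hand,
\[
\lambda^2(\phi_0\perp\phi)=\fd{d_0}+\phi_0\phi+\fd d,\qquad\lambda^4(\phi_0\perp\phi)=\fd{dd_0}.
\]
By (\ref{eq_mu}), we obtain over reducing fields
\[
\alpha(u)=(1+\fd{N(u)})N+\fd2(T_u+T_1)+\pi_u .
\]
Both sides are normalized invariants, so this holds over all fields by Theorem \ref{thm_ext}.

Now take $u=t$. Then $N(u)=t^2$ and $T_u=\fd tT_1$, so $\alpha(t)=\fd2\fd{1,t}T_1$. Finally, $T_1$ is the tensor product of the trace forms of $(Q_1,\gamma)$ and $(Q_2,\sigma)$. Since $-1$ is a square, these are $\fd2n_{Q_1}$ and $\fd2n_{Q_2}$. The result follows.
\end{proof}

\subsection{Structure of $\Inv(PGSp_{2n},H)$}

The set $H^1(K,PGSp_{2n})$ classifies the algebras of degree $2n$ with symplectic involution. Let $\Alg_{2n}(K)$ be the set of isomorphism classes of central simple algebras of degree $2n$ and exponent at most $2$. Each of these carries a symplectic involution, so $\Inv(\Alg_{2n},H)$ is a submodule of $\Inv(PGSp_{2n},H)$.

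\begin{lem}\label{lem_coeff}
Let $\beta\in\Inv(PGSp_{2n},H)$. There are unique elements $c_e(\beta)\in H(k)$, for $1\leqslant e\leqslant n/2$, such that
\begin{equation}\label{eq_variation}
\beta(A,\tau')-\beta(A,\tau)=\sum_{e=1}^{n/2}c_e(\beta)\,\delta_e(\tau',\tau)
\end{equation}
for all $A$, $\tau$ and $\tau'$ over all extensions of $k$. They all vanish if and only if $\beta\in\Inv(\Alg_{2n},H)$.
\end{lem}

\begin{proof}
The invariants of quaternion algebras $Q$ are a free module with basis $1,[Q]$ \cite[Thm.~18.1]{GMS}. Combining this with Serre's theorem, we find unique $a_i,b_i\in H(k)$ such that
\[
\beta\big((Q,\gamma)\otimes\ad_\phi\big)=\sum_{i=0}^n(a_i+b_i[Q])\,w_i(\phi).
\]
When $Q$ is split the left-hand side does not depend on $\phi$, so $a_i=0$ for $i\geqslant1$. It is also invariant under scaling of $\phi$, so $b_i=0$ for even $i\geqslant2$, by Lemma \ref{lem_uv}. Put $c_e(\beta)=b_{2e-1}$. This is the only choice for which (\ref{eq_variation}) holds in index at most $2$.

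For a fixed pair $(A,\tau)$ over some field, the two sides of (\ref{eq_variation}) are normalized invariants of $Sp(A,\tau)$ which agree over reducing fields. They are equal by Theorem \ref{thm_ext}. The last assertion follows from (\ref{eq_variation}).
\end{proof}

Write $n=ms$, with $m\geqslant2$ a power of $2$ and $s$ odd. For an algebra $B$ of degree $2m$ with symplectic involution $\theta$, let $\theta^{(s)}$ be the involution $\theta\otimes\ad_{\fd{1,\dots,1}}$ on $M_s(B)$.

\begin{prop}\label{prop_reduction}
For each $e$ with $m/2<e\leqslant n/2$, there is an invariant $\Delta_{2e+1}$ of $PGSp_{2n}$ such that
\[
\Delta_{2e+1}(M_s(B),\tau)=\delta_e(\tau,\theta^{(s)})
\]
for all $B$, $\theta$ and $\tau$. Every invariant $\alpha$ of $PGSp_{2m}$ defines an invariant $\tilde\alpha$ of $PGSp_{2n}$ by
\[
\tilde\alpha(M_s(B),\tau)=\alpha(B,\theta)+\sum_{e\leqslant m/2}c_e(\alpha)\,\delta_e(\tau,\theta^{(s)}).
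\]
This gives an isomorphism of $H(k)$-modules
\[
\Inv(PGSp_{2n},H)\simeq\Inv(PGSp_{2m},H)\oplus\bigoplus_{m/2<e\leqslant n/2}H(k)\,\Delta_{2e+1},
\]
in which the last sum is free on the $\Delta_{2e+1}$.
\end{prop}

\begin{proof}
Every element of $\Alg_{2n}(K)$ is $M_s(B)$ for a unique $B\in\Alg_{2m}(K)$. Since $-1$ is a square, the total Stiefel--Whitney class satisfies $w(\phi)^2=1$, so $w(s\times\phi)=w(\phi)$. By (\ref{eq_delta}) and the uniqueness in Theorem \ref{thm_ext}, applied to $Sp(B,\theta)$, we get
\begin{equation}\label{eq_stab}
\delta_e(\theta'^{(s)},\theta^{(s)})=
\begin{cases}
\delta_e(\theta',\theta)&\text{if }e\leqslant m/2,\\
0&\text{if }e>m/2.
\end{cases}
\end{equation}
Together with Theorem \ref{thm_disc} and (\ref{eq_variation}), this shows that the formulas for $\Delta_{2e+1}$ and $\tilde\alpha$ do not depend on $\theta$. By the Skolem--Noether theorem they do not depend on the identification of the algebra with $M_s(B)$ either. So they define invariants.

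Let $\beta$ be an invariant of $PGSp_{2n}$, and put $\alpha(B,\theta)=\beta(M_s(B),\theta^{(s)})$. By (\ref{eq_variation}) and (\ref{eq_stab}), $c_e(\alpha)=c_e(\beta)$ for $e\leqslant m/2$. Applying (\ref{eq_variation}) to the pair $(\tau,\theta^{(s)})$ then gives
\[
\beta=\tilde\alpha+\sum_{e>m/2}c_e(\beta)\,\Delta_{2e+1}.
\]
Conversely, in any such expression $\alpha$ is recovered by evaluating at $\theta^{(s)}$, and the coefficient of $\Delta_{2e+1}$ is $c_e(\beta)$. So the expression is unique.
\end{proof}

It remains to treat $m=2$ and $m=4$. In both cases the highest discriminant is genuinely relative.

\begin{prop}\label{prop_obstruction}
Every invariant $\beta$ of $PGSp_4$ satisfies $c_1(\beta)=0$. Every invariant $\beta$ of $PGSp_8$ satisfies $c_2(\beta)=0$.
\end{prop}

\begin{proof}
Let $Q_1$ be the generic quaternion algebra, let $t$ be a further indeterminate, and put $\theta_t=\gamma\otimes\ad_{\fd{1,t}}$ on $M_2(Q_1)$. We first show that
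\begin{equation}\label{eq_so5}
\beta'(\theta_t)=\beta'(\theta_1)\quad\text{for every invariant $\beta'$ of } PGSp_4 .
\end{equation}
The isomorphism $PGSp_4\simeq SO_5$ sends an involution to the squaring form on the symmetric elements of trace zero \cite[\S15.C]{KMRT}. For $\theta_t$ this form is $\fd1\perp\fd tn_{Q_1}$. Its total Stiefel--Whitney class is $1+[Q_1]$, which does not depend on $t$. The invariants of $SO_5$ are spanned by $1$, $w_2$ and $w_4$ \cite[Thm.~19.1]{GMS}, whence (\ref{eq_so5}).

If $\beta$ is an invariant of $PGSp_4$, then (\ref{eq_variation}), (\ref{eq_delta}) and (\ref{eq_so5}) give $c_1(\beta)(t)[Q_1]=0$. Taking residues, we get $c_1(\beta)=0$.

Now let $\beta$ be an invariant of $PGSp_8$. On the quaternion algebra $(a,b)$ with standard generators $i$ and $j$, let $\sigma_{a,b}$ be the orthogonal involution which negates $i$ and fixes $j$. For a symplectic involution $\theta$ of degree $4$, the class $\beta(\theta\otimes\sigma_{a,b})$ is an invariant of the pair of square classes $(a,b)$. So it expands uniquely on $1$, $(a)$, $(b)$ and $(a)(b)$, with coefficients which are invariants of $\theta$. By (\ref{eq_so5}),
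\[
\beta(\theta_t\otimes\sigma_{a,b})=\beta(\theta_1\otimes\sigma_{a,b}).
\]

We now compute the difference of these two classes with (\ref{eq_variation}). The first involution is adjoint, with respect to the second, to the element $u=\mathrm{diag}(1,t)$, and $N(u)=t^2$. So $\delta_1$ vanishes on this pair, by (\ref{eq_bmt}). By Proposition \ref{prop_deg8}, we are left with
\[
c_2(\beta)\cdot(t)\cdot[Q_1]\cdot(a)\cdot(b)=0 .
\]
Taking $a$ and $b$ to be indeterminates, we conclude that $c_2(\beta)=0$.
\end{proof}

We need two published results. Recall that if $A$ is Brauer-equivalent to a tensor product of quaternion algebras $Q_i$, its $j$th divided power $\gamma_j(A)\in H^{2j}(K)$ is the $j$th elementary symmetric function of the $[Q_i]$.
\begin{itemize}
\item By Baek and Merkurjev \cite{BM}, for $r\leqslant3$ the $H(k)$-module $\Inv(\Alg_{2^r},H)$ is free, with basis $1,\gamma_1,\dots,\gamma_r$.
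\item By Garibaldi, Parimala and Tignol \cite[Thm.~A]{GPT}, there is an invariant $\Delta$ of $PGSp_8$, of degree $3$, such that $\Delta(A,\tau')-\Delta(A,\tau)$ is the class (\ref{eq_bmt}). In other words, $c_1(\Delta)=1$ and $c_2(\Delta)=0$.
\end{itemize}
When $m=4$ we put $\Delta_3=\tilde\Delta$.

\begin{thm}\label{thm_main}
Assume that $-1$ is a square in $k$, and let $n$ be even and not divisible by $8$. Then $\Inv(PGSp_{2n},H)$ is a free $H(k)$-module, with basis
\[
\begin{array}{ll}
1,\ \gamma_1,\ \gamma_2\ \text{ and the }\Delta_{2e+1}\text{ for }2\leqslant e\leqslant n/2, & \text{if } n\equiv 2 \pmod 4,\\[2pt]
1,\ \gamma_1,\ \gamma_2,\ \gamma_3,\ \Delta_3\ \text{ and the }\Delta_{2e+1}\text{ for }3\leqslant e\leqslant n/2, & \text{if } n\equiv 4 \pmod 8.
\end{array}
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem_coeff} and Proposition \ref{prop_obstruction}, we have
\[
\Inv(PGSp_4,H)=\Inv(\Alg_4,H).
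\]
If $\beta$ is an invariant of $PGSp_8$, then both coefficients of $\beta-c_1(\beta)\Delta$ vanish, by the same proposition. Since $c_1(c\Delta)=c$ for all $c\in H(k)$, it follows that
\[
\Inv(PGSp_8,H)=\Inv(\Alg_8,H)\oplus H(k)\,\Delta,
\]
where the second summand is free of rank $1$. With the theorem of Baek and Merkurjev, this proves the result for $n=2$ and $n=4$.

The general case follows from Proposition \ref{prop_reduction}, because $\gamma_j$ only depends on the Brauer class, so that $\tilde\gamma_j=\gamma_j$.
\end{proof}

\end{document}
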